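\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\pf}{\noindent\underline{Proof:} }
\newcommand{\eproof}{\hspace{.1in}\rule{.1in}{.1in}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\begin{document}

\begin{center}
{\LARGE On averages over $C^1$ families of hypersurfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This note is concerned with the regularity that is needed for the endpoint bound
\begin{equation}\label{eq:LS}
\|Af\|_{L^{d+1}}\les\|f\|_{L^{\frac{d+1}{d}}},\qquad Af(x)=\int_{S_x}f\,d\sigma_x,
\end{equation}
where $\sigma_x$ is surface measure on $S_x=\{y\in\R^d\:|\:\Phi(x,y)=0\}$ and all norms are local. For translates of a smooth curved hypersurface, \eqref{eq:LS} goes back to Strichartz~\cite{Str} and Littman~\cite{Lit}. For smooth $\Phi$ it holds under the rotational curvature condition of Phong and Stein~\cite{PS}, see~\cite{St}. Schlag~\cite[Theorem~1]{Sch} proved the restricted weak-type form of~\eqref{eq:LS} by counting incidences. His proof requires only that $\Phi\in C^1$ and that $\partial^2_{xy}\Phi$ be continuous. Besides curvature, however, it assumes a bound on the number of solutions $x$ of the systems
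\begin{equation}\label{eq:FM}
\Phi(x,y_j)=r_j,\qquad 1\le j\le d.
\end{equation}
Multiplicity hypotheses of this kind also underlie the results of Oberlin~\cite{O} and Gressman~\cite{G}. Schlag raised the possibility that still less regularity might do.

We prove \eqref{eq:LS} under two inequalities that involve only first derivatives of $\Phi$, and with no hypothesis on~\eqref{eq:FM}. The first inequality is a lower bound for the curvature. The second says that the relative slope of two surfaces is stable on small scales. Both follow from the regularity and curvature assumptions of~\cite{Sch}. They also allow the curvature to be unbounded near every point, and the normals to have an arbitrarily small H\"older exponent. The conclusion holds in the optimal range of Lorentz spaces. Such Lorentz bounds were obtained by Christ~\cite{C1} for the Radon transform, and by Bak, Oberlin, Seeger~\cite{BOS} for smooth families in the plane.

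One would of course like to assume the lower bound on the curvature and nothing else. In the last section we show that this is impossible in every dimension $d\ge3$, even if $\Phi\in W^{2,r}_{\rm loc}$ for all finite $r$.

\section{Rotational curvature for $C^1$ families}

Throughout, $d\ge2$, $n=d-1$, $p=\frac{d+1}{d}$, $q=d+1$, and $x=(x',x_d)\in\R^n\times\R$. The dual surfaces are $S_y^*=\{x\:|\:\Phi(x,y)=0\}$. The number $\eps_d\in(0,\frac12)$ depends only on the dimension and will be fixed in Section~\ref{sec:inc}.

\begin{defi}\label{def}
Let $\Omega\subset\R^d$ be open and $\Phi\in C^1(\Omega\times\Omega)$. The family $\{S_x\}$ is {\em stably curved} if every zero of $\Phi$ has a neighborhood in which, after separate $C^1$ changes of the coordinates $x$ and $y$, the following holds. Neither $\partial_{x_d}\Phi$ nor $\partial_{y_d}\Phi$ vanishes. With
\[ \nu(x,y)=\frac{\partial_{x'}\Phi(x,y)}{\partial_{x_d}\Phi(x,y)},\qquad \theta(x;y,z)=\nu(x,z)-\nu(x,y), \]
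there is $\kappa>0$ so that for all $y,z\in S_x$
\begin{align}
|\theta(x;y,z)|&\ge\kappa|y-z|,\label{eq:T}\\
|\theta(\wt x;y,z)-\theta(x;y,z)|&\le\eps_d\,|\theta(x;y,z)|\quad\text{if \ }|\wt x-x|\le\kappa|y-z|.\label{eq:S}
\end{align}
Moreover, \eqref{eq:T} and \eqref{eq:S} hold with the two arguments of $\Phi$ interchanged.
\end{defi}

\noindent Thus \eqref{eq:T} says that $S^*_y$ and $S^*_z$ cross at an angle $\gtrsim|y-z|$. No upper bound on this angle in terms of $|y-z|$ is imposed.

\begin{theorem}\label{thm:main}
Let $\{S_x\}$ be stably curved and let $K\subset\Omega$ be compact. Then for all $f$ supported in $K$,
\[ \|Af\|_{L^{q,s}(K)}\le C\,\|f\|_{L^{p,s}},\qquad p\le s\le q, \]
where $C$ depends only on $\Phi$, $K$ and $d$. In particular, \eqref{eq:LS} holds.
\end{theorem}

\noindent Here are three classes of stably curved families.

\smallskip\noindent
i) Suppose, as in \cite{Sch}, that $\partial^2_{xy}\Phi$ is continuous and that
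\begin{equation}\label{eq:MA}
\det\left[\begin{array}{cc}0&\partial_y\Phi\\ \partial_x\Phi&\partial^2_{xy}\Phi\end{array}\right]\ne0\quad\text{on \ }\{\Phi=0\}.
\end{equation}
Near a zero $(x_0,y_0)$ we can rotate coordinates so that $\partial_{x_d}\Phi\,\partial_{y_d}\Phi\ne0$. Then $\partial_y\nu$ is continuous, and $J=\partial_y\nu(x_0,y_0)$ is injective on $T_{y_0}S_{x_0}$. Indeed, $Jv=0$ means that $\partial^2_{xy}\Phi\,v$ is parallel to $\partial_x\Phi$, which for a tangent vector $v\ne0$ contradicts~\eqref{eq:MA}. As the neighborhood shrinks, $\theta(\wt x;y,z)=J(z-y)+o(|z-y|)$ uniformly in $\wt x$, and the directions of chords of $S_x$ approach $T_{y_0}S_{x_0}$. This gives \eqref{eq:T} and \eqref{eq:S}, and the dual conditions follow by symmetry. So Theorem~\ref{thm:main} upgrades Schlag's theorem to strong type and removes the hypothesis on~\eqref{eq:FM}.

\smallskip\noindent
ii) If $\nabla\Phi$ is Lipschitz, then \eqref{eq:T} implies \eqref{eq:S} with a smaller $\kappa$, since the left-hand side of \eqref{eq:S} is $\les|\wt x-x|$.

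\smallskip\noindent
iii) Let $\Phi=x_d-y_d-\phi(x'-y')$, where $|\nabla\phi(a)-\nabla\phi(b)|\gtrsim|a-b|$ and $\nabla\phi$ is quasisymmetric. All we use of the latter property is that
\[ |\nabla\phi(a)-\nabla\phi(\wt a)|\le\zeta(t)\,|\nabla\phi(a)-\nabla\phi(b)|\quad\text{if \ }|a-\wt a|\le t|a-b|, \]
with $\zeta(t)\to0$ as $t\to0$. The left-hand side of \eqref{eq:S} is then at most $2\zeta(C\kappa)|\theta|$. Convexity plays no role. For a concrete case take $\phi(u)=\sum_k2^{-k}|u-u_k|^{1+\sigma}$, with $0<\sigma<1$ and $\{u_k\}$ dense in a ball. The Hessian of each term is comparable to a positive multiple of the identity, so that
\[ |\nabla\phi(a)-\nabla\phi(b)|\sim r\sum_k2^{-k}(|a-u_k|+r)^{\sigma-1},\qquad r=|a-b|. \]
Both requirements follow on bounded sets, with $\zeta(t)\sim t^\sigma$. This $\phi$ is not $C^{1,\sigma'}$ on any open subset of the ball if $\sigma'>\sigma$.

\medskip\noindent
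\underline{Remark:} The range of $s$ is optimal already for $\Phi=x_d-y_d+x'\cdot y'$. For $1\le i\le N$ let $\rho_i=2^{-i}$ and $r_i=2^{di}r$ with $r$ very small, and set
\begin{align*}
F_i&=\{|x'|<\rho_i,\ |x_d-i/N|<r_i\rho_i\},\\
E_i&=\{|y'|<r_i,\ |y_d-i/N|<2r_i\rho_i\}.
\end{align*}
If $f=\sum|E_i|^{-1/p}\chi_{E_i}$, then $\|f\|_{p,s}\sim N^{1/s}$. The $F_i$ are disjoint and of equal measure, and $Af\gtrsim|F_i|^{-1/q}$ on $F_i$. Hence $\|Af\|_{q,s}\gtrsim N^{1/q}$, which forces $s\le q$. Duality gives $s\ge p$.

\section{An incidence bound without multiplicities}\label{sec:inc}

By positivity and compactness it is enough to work in a product $U\times V$ of small boxes around a zero of $\Phi$. From now on $S_x$ and $S_y^*$ denote the parts of these surfaces in $V$ and $U$. They lie on $C^1$ graphs $y_d=h(x,y')$ and $x_d=h^*(y,x')$ over the bases of the boxes, and these graphs stay in a compact part of the neighborhood from Definition~\ref{def}. Up to bounded factors, our operator and its adjoint are
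\[ Af(x)=\int_{S_x}f\,dy',\qquad A^*g(y)=\int_{S_y^*}g\,dx', \]
since $dy'\,dx$ and $dx'\,dy$ are comparable measures on $\{\Phi=0\}$. The situation is symmetric in $x$ and $y$. All sets are Borel. The main step is the following lemma.

\begin{lemma}\label{lem:main}
Let $E,E^\circ\subset V$ and $F\subset U$. Suppose $A\chi_E\ge\alpha>0$ and $A\chi_{E^\circ}\ge\alpha^\circ>0$ on $F$, and that $|E|\le\alpha\delta$, $|E^\circ|\le\alpha^\circ\delta^\circ$ with $0<\delta^\circ\le\delta$. Then
\[ \alpha|F|\les\delta^d\,(\delta^\circ/\delta)^{\frac1{2d}}. \]
\end{lemma}

\noindent The case $E^\circ=E$ is the restricted weak-type bound, and the idea in that case is as follows. A typical $S_y^*$ meets $F$ in measure $\gtrsim\beta:=|F|/\delta$, and we want $\alpha\beta\les\delta^n$. Cut space into cubes of side $\ell=\sqrt\delta$. Say that a typical $S_x\cap E$ meets $N$ cubes and a typical $S_y^*\cap F$ meets $N^*$. Then the dual surfaces through $x$ have about $N$ slopes that are $\ell$-separated. This will force $F$ to fill at most a fraction $1/N$ of $S_y^*$ in any one cube. Hence $\beta\les\ell^nN^*/N$, and symmetrically $\alpha\les\ell^nN/N^*$. In the product the unknown numbers cancel.

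The fraction $1/N$ comes from a change of variables, as in \cite{O} and~\cite{Sch}. But we need it only inside one cube, and only for surfaces whose relative slopes form a nearly triangular matrix. For these the multiplicity is one. We find such surfaces by fixing one coordinate of the slope after another, in the spirit of Knothe's triangular map~\cite{Kn}.

To make this precise, let $m,m^\circ$ be probability measures on $V$, let $\nu:V\to\R^n$ be Borel, and let $\ell>0$. Given an orthonormal basis $e=(e_1,\ldots,e_n)$ of $\R^n$, put $w_j(y)=\lfloor e_j\cdot\nu(y)/\ell\rfloor$ and
\begin{gather*}
\Sigma_j(y)=\{z\in V\:|\:w_i(z)=w_i(y)\text{ for }i\le j\},\qquad \pi_j(y)=m(\Sigma_j(y)),\\
D_j(y,z)=1+|w_j(z)-w_j(y)|.
\end{gather*}
We call the $\Sigma_j$ {\em slices}. Thus $\Sigma_0=V$ and $\pi_0=1$. With a small $\gamma>0$, call $z$ {\em $j$-transverse} to $y$ if $z\in\Sigma_{j-1}(y)$ and $\theta=\nu(z)-\nu(y)$ satisfies
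\[ |e_j\cdot\theta|\ge2\gamma\,(|\theta|-\sqrt n\,\ell). \]
Finally, let $\tau=\frac1{100n}$, and let $G_j(y,L)$ be the set of $j$-transverse $z$ with $D_j(y,z)\ge\tau L/4$.

\begin{lemma}\label{lem:select}
There is $\gamma\in(0,\frac12)$, depending only on $d$, with the following property. Let $Y$ have law $m$, and let $e$ be independent of $Y$ and Haar distributed. With probability at least $\frac9{10}$ there are numbers $L_j\ge\pi_{j-1}(Y)/\pi_j(Y)$, $1\le j\le n$, so that
\begin{align}
m(G_j(Y,L_j))&\ge\tfrac\tau4\,\pi_{j-1}(Y)\quad\text{for all }j,\label{eq:sel1}\\
m^\circ(G_1(Y,L^\circ))&\ge\tfrac34,\quad\text{where \ }L^\circ=L_1^{-1}\pi_1(Y)^{-2}.\label{eq:sel2}
\end{align}
\end{lemma}

\pf Let $\mu$ be the law of $w_j$ under $m$ conditioned on $\Sigma_{j-1}(Y)$. Let $t$ be the smallest of the values $\mu(w)$ for which $\mu\{w\:|\:\mu(w)\le t\}\ge\tau$, and set $L_j=1/t$. Then $\mu\{w\:|\:\mu(w)<t\}<\tau$. Since $\mu(w_j(Y))=\pi_j(Y)/\pi_{j-1}(Y)$, the required lower bound on $L_j$ fails with probability at most $\tau$. At most $\tau L_j/2$ integers $w$ satisfy $1+|w-w_j(Y)|<\tau L_j/4$, and those among them with $\mu(w)\le t$ have total mass at most $\tau/2$. So $D_j(Y,\cdot)\ge\tau L_j/4$ on at least a fraction $\tau/2$ of the slice.

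Next, draw $Z$ from $m$ conditioned on $\Sigma_{j-1}(Y)$. Given $Y$, $Z$ and $e_1,\ldots,e_{j-1}$, the vector $e_j$ is uniform on the unit sphere of $\{e_1,\ldots,e_{j-1}\}^\perp$. The projection of $\theta=\nu(Z)-\nu(Y)$ onto this space has length at least $|\theta|-\sqrt n\,\ell$. For small $\gamma$, therefore, $Z$ fails to be $j$-transverse with probability at most $\tau^2/4$. By Markov's inequality, outside an event of probability $\tau$ such points make up at most a fraction $\tau/4$ of the slice. This proves \eqref{eq:sel1}, with an exceptional probability of at most $2n\tau$ so far.

Now let $Z$ have law $m^\circ$ and be independent of $(Y,e)$. It again fails to be $1$-transverse with probability at most $\tau^2/4$. Fix $e$ and $Z$, and note that $L_1$ depends only on $e$. If $\pi_1(Y)\ge1/L_1$ and $D=D_1(Y,Z)<\tau L^\circ/4$, then $D\le\tau L_1/4$ and $\pi_1(Y)^2\le\tau/(4L_1D)$. Each $D$ comes from at most two values of $w_1(Y)$, so this event has probability at most
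\[ 2\sum_{1\le D\le\tau L_1/4}\Bigl(\frac{\tau}{4L_1D}\Bigr)^{\frac12}\le\tau. \]
By Markov's inequality, \eqref{eq:sel2} adds at most $5\tau$ to the exceptional probability. Since $(2n+5)\tau<\frac1{10}$, the lemma follows.\eproof

We now fix $\eps_d$ so small that the following is true. If a $k\times k$ matrix, $k\le n$, differs entrywise by at most $5\eps_d$ from a triangular matrix whose entries are at most $1$ and whose diagonal entries are at least $\gamma$ in absolute value, then its determinant is at least $\gamma^n/2$ in absolute value.

Partition $\R^d$ into axis-parallel cubes of side $\ell$, and write $Q_x$ for the one containing $x$. In each cube $Q$ that meets $U$ pick a point $x_Q\in Q\cap U$. Once $Q$ is specified, the preceding notation refers to the map $\nu=\nu(x_Q,\cdot)$. In particular, $\theta=\theta(x_Q;y,z)$. Choose $C_0$ so that each cube, and the graph of each $h^*(y,\cdot)$ over the base of a cube, has diameter at most $C_0\ell$. Let $B(y)$ be the ball of radius $R\ell$ around $y$, where
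\[ \kappa R=\max(C_0,\,2/\eps_d,\,4\sqrt n). \]
Suppose $x\in Q\cap U$, $y,z\in S_x$, and $z\notin B(y)$. Then \eqref{eq:T} and \eqref{eq:S} give
\begin{equation}\label{eq:far}
|\theta|\ge\tfrac12\kappa R\,\ell,\qquad|\theta(\wt x;y,z)-\theta|\le4\eps_d|\theta|\quad\text{if \ }|\wt x-x|\le C_0\ell.
\end{equation}
It follows that $3|\theta|\ge\ell D_j(y,z)$ for such $z$, and that
\begin{equation}\label{eq:last}
S_x\cap\Sigma_n(y)\subset B(y).
\end{equation}
For $x\in Q\cap U$, $y\in S_x$, and a weight $\omega\ge0$ on $V$ define
\[ T_j(\omega)=\int_{S_x\setminus B(y)}\chi_{[z\text{ is $j$-transverse to }y]}\;|\theta|\,\omega(z)\,dz'. \]

\begin{lemma}\label{lem:count}
For fixed $y$, $Q$, $e$, and $0\le k\le n$,
\[ \int_{S_y^*\cap Q}\;\prod_{j=1}^kT_j(\omega_j)\,dx'\les\ell^{n-k}\prod_{j=1}^k\|\omega_j\|_{L^1(V)}. \]
\end{lemma}

\pf The case $k=0$ is trivial. Put $x(u)=(u,h^*(y,u))$. Since $\partial_uh^*=-\nu(x(u),y)$,
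\begin{equation}\label{eq:grad}
\partial_u\bigl[\Phi(x(u),z)\bigr]=\partial_{x_d}\Phi(x(u),z)\;\theta(x(u);y,z).
\end{equation}
Write $u=\sum u_ie_i$ and expand the product as an integral over $z_1',\ldots,z_k'$. Fix these variables as well as $u_{k+1},\ldots,u_n$, and consider the $C^1$ map
\[ \Psi(u_1,\ldots,u_k)=\bigl(h(x(u),z_j')\bigr)_{j=1}^k. \]
Set $z_j=(z_j',\Psi_j)$ and $\theta_j=\theta(x_Q;y,z_j)$. The integral extends over the set $\mathcal D$ where $x(u)\in Q\cap U$ and each $z_j\in V\setminus B(y)$ is $j$-transverse. On this set $|e_i\cdot\theta_j|\le\ell\le\eps_d|\theta_j|$ for $i<j$, and $|e_j\cdot\theta_j|\ge\gamma|\theta_j|$. By \eqref{eq:far} and the choice of $\eps_d$,
\begin{equation}\label{eq:det}
\Bigl|\det\bigl[e_i\cdot\theta(\wt x_j;y,z_j)\bigr]_{i,j\le k}\Bigr|\ge\frac{\gamma^n}{2}\prod_{j=1}^k|\theta_j|
\end{equation}
for any points $\wt x_1,\ldots,\wt x_k$ within $C_0\ell$ of $x(u)$. Take $\wt x_j=x(u)$. By \eqref{eq:grad} and implicit differentiation, $|\det D\Psi|\gtrsim\prod|\theta_j|$ on $\mathcal D$.

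Moreover, $\Psi$ is injective on $\mathcal D$. For if $u\ne\wt u$ have the same image, then every $\Phi(x(\cdot),z_j)$ vanishes at both points. By Rolle's theorem and \eqref{eq:grad} there are points $\wt x_j$ on the graph over the segment $[u,\wt u]$ with $(\wt u-u)\cdot\theta(\wt x_j;y,z_j)=0$. As $\wt u-u$ lies in the span of $e_1,\ldots,e_k$, this contradicts \eqref{eq:det}. The area formula now yields
\[ \int_{\mathcal D}\prod_{j=1}^k|\theta_j|\,\omega_j(z_j)\;du_1\ldots du_k\les\prod_{j=1}^k\int\omega_j(z_j',t)\,dt. \]
It remains to integrate in the $z_j'$, and in $u_{k+1},\ldots,u_n$, each of which ranges over an interval of length $\les\ell$.\eproof

\noindent\underline{Proof of Lemma~\ref{lem:main}:} We may assume $|F|>0$. Set
\[ \beta=\frac{|F|}\delta,\quad\beta^\circ=\frac{|F|}{\delta^\circ},\quad\eta=\Bigl(\frac{\delta^\circ}\delta\Bigr)^{\frac12},\quad\lambda=\eta^{\frac1d},\quad\ell=\sqrt{\lambda\delta}. \]
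We have to show that
\begin{equation}\label{eq:goal}
\alpha\beta\les\lambda\,\delta^n.
\end{equation}
This will be read off from a single, randomly chosen incidence.

Let $X$ be uniform in $F$. Given $X$, pick $Y\in S_X\cap E$ and $Y^\circ\in S_X\cap E^\circ$ independently and uniformly with respect to $dy'$. Let $e$ be an independent Haar distributed basis. Denote this probability by $\Prob_0$, and the law of $Y^\circ$ given $X=x$ by $m_x^\circ$. Call the pair $(X,Y)$ {\em close} if $m_X^\circ(B(Y))\ge\frac12$, and {\em distant} otherwise. One of these events has probability at least $\frac12$, and we let $\Prob$ be $\Prob_0$ conditioned on it. Under $\Prob$, let $m_x$ be the law of $Y$ given $X=x$, and $m_y^*$ the law of $X$ given $Y=y$.

In what follows, $\Sigma_j,\pi_j,T_j$ are formed with the cube $Q_X$, the measure $m_X$, and the points $x=X$, $y=Y$. A star denotes the same objects with the roles of the two variables reversed. Let
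\[ a=m_X(Q_Y),\qquad b=m_Y^*(Q_X),\qquad\rho_j=\frac{|E\cap\Sigma_j|}{|E|},\qquad\rho_j^*=\frac{|F\cap\Sigma_j^*|}{|F|}. \]
These numbers are almost surely positive. We say that an inequality $\les$ holds {\em typically} if the probability of its failure tends to zero as the implicit constant grows, uniformly in the sets and parameters. The following inequalities and their starred versions hold typically (the term with $m_X^\circ$ has no starred version):
\begin{gather}
m_X\les\alpha^{-1}dy',\qquad m_Y^*\les\beta^{-1}dx',\label{eq:dens}\\
\rho_j\les\pi_j,\qquad m_X(B(Y))+m_X^\circ(B(Y))\les a,\label{eq:ratio}\\
\beta\,b\,\prod_{j=1}^kT_j(\omega_j)\les\ell^{n-k}\qquad(0\le k\le n).\label{eq:upper}
\end{gather}
In \eqref{eq:upper} the weights may be any prescribed functions of $(Y,Q_X,e)$ with $\|\omega_j\|_1\les1$. Its starred version has $\alpha a$ in place of $\beta b$.

For \eqref{eq:dens}, note that the law of $(X,Y)$ is at most $2(\alpha|F|)^{-1}dy'\,dx$, while the marginal densities at $X$ and $Y$ are typically $\gtrsim|F|^{-1}$ and $\gtrsim|E|^{-1}$. For \eqref{eq:ratio} we use that if a discrete random variable $W$ has law $\mu$, and $\wt\mu\ge0$ has total mass at most one, then
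\begin{equation}\label{eq:triv}
\Prob[\,\wt\mu(W)>M\mu(W)\,]\le M^{-1}.
\end{equation}
Condition on $X$ and $e$. First let $W=\Sigma_j$ and $\wt\mu(\Sigma)=|E\cap\Sigma|/|E|$. Then let $W=Q_Y$, and let $\wt\mu(Q)$ be a small multiple of the $(m_X+m_X^\circ)$-measure of the $R\ell$-neighborhood of $Q$. For \eqref{eq:upper}, fix $e$ and a value $y$ of $Y$ for which $m_y^*$ obeys \eqref{eq:dens}. By Lemma~\ref{lem:count} the conditional expectation of the left-hand side is $\les\sum_Qm_y^*(Q)\ell^{n-k}=\ell^{n-k}$, and Markov's inequality applies.

Now use Lemma~\ref{lem:select} conditionally on $X$, and again conditionally on $Y$. With probability at least $\frac8{10}$ we have \eqref{eq:sel1}, \eqref{eq:sel2}, and the starred form of \eqref{eq:sel1}. We work at an outcome where these hold together with the finitely many typical inequalities that we use. In Case~2 one more event, of probability at most $\frac1{10}$, will be excluded, so such an outcome exists.

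Let $k\ge0$ be minimal with $m_X(B(Y))\ge\frac\tau8\pi_k$. By \eqref{eq:last} we have $k\le n$, and by \eqref{eq:ratio} $\pi_k\les a$. For $1\le j\le k$, minimality and \eqref{eq:sel1} imply
\begin{equation}\label{eq:mass}
m_X\bigl(G_j(Y,L_j)\setminus B(Y)\bigr)\ge\tfrac\tau8\,\pi_{j-1}.
\end{equation}
Take $\omega_j=(|E|\rho_{j-1})^{-1}\chi_{E\cap\Sigma_{j-1}}$. On the set in \eqref{eq:mass} one has $|\theta|\gtrsim\ell L_j$. Thus by \eqref{eq:dens} and \eqref{eq:ratio},
\begin{equation}\label{eq:lower}
T_j(\omega_j)\gtrsim\frac{\alpha\,\pi_{j-1}\,\ell L_j}{|E|\,\rho_{j-1}}\gtrsim\frac\ell\delta\,L_j\ge\frac\ell\delta\,\frac{\pi_{j-1}}{\pi_j}.
\end{equation}
The product of these bounds telescopes to $(\ell/\delta)^k/\pi_k$. Inserting this into \eqref{eq:upper}, and arguing in the same way on the other side, we obtain
\begin{equation}\label{eq:two}
\beta b\les a\,\ell^n\lambda^{-k},\qquad\alpha a\les b\,\ell^n\lambda^{-k^*}.
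\end{equation}
If $\lambda=1$, the product of these inequalities is already \eqref{eq:goal}. In general we need a gain from $E^\circ$.

\smallskip\noindent
\underline{Case 1:} We conditioned on distant pairs.

\noindent By \eqref{eq:sel2}, the set $G_1(Y,L^\circ)\setminus B(Y)$ has $m^\circ_X$-measure at least $\frac14$. So $\omega^\circ=|E^\circ|^{-1}\chi_{E^\circ}$ satisfies
\[ T_1(\omega^\circ)\gtrsim\frac{\ell}{\delta^\circ}\max(1,L^\circ). \]
If $k\ge1$, replace $\omega_1$ by $\omega_1+\omega^\circ$. Since
\[ T_1(\omega_1+\omega^\circ)\ge\sqrt{T_1(\omega_1)\,T_1(\omega^\circ)}\gtrsim\ell\sqrt{\frac{L_1L^\circ}{\delta\delta^\circ}}=\frac1\eta\,\frac{\ell}{\delta\pi_1}, \]
the first inequality in \eqref{eq:two} improves by a factor $\eta$. If $k=0$, then $a\gtrsim1$, and \eqref{eq:upper} with the single weight $\omega^\circ$ gives $\beta b\les\ell^{n-2}\delta^\circ=\eta^2\ell^n\lambda^{-1}$. Either way $\beta b\les\eta\,a\,\ell^n\lambda^{-n}$. Multiplying by the second inequality in \eqref{eq:two} yields
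\[ \alpha\beta\les\eta\,\ell^{2n}\lambda^{-2n}=\lambda\delta^n. \]

\noindent
\underline{Case 2:} We conditioned on close pairs.

\noindent Now $a\gtrsim1$ by \eqref{eq:ratio}, and $b\les\ell^n/\beta$ by \eqref{eq:dens}. If $k^*<n$, then \eqref{eq:two} gives $\alpha\beta\les\ell^{2n}\lambda^{1-n}=\lambda\delta^n$. To deal with $k^*=n$ we first show that typically
\begin{equation}\label{eq:light}
\rho_n^*\les\ell^n/\beta^\circ.
\end{equation}
Return for a moment to $\Prob_0$, and let $\mu$ be the law of $X$ given $Y^\circ$. As in \eqref{eq:dens}, typically $\mu\les dx'/\beta^\circ$. There are $O(1)$ cubes $Q$ that meet $B(Y^\circ)\cap V$, and their marked points are within $O(\ell)$ of $Y^\circ$. By the dual forms of \eqref{eq:T} and \eqref{eq:S}, any slice $\Sigma_n^*$ formed with such a cube meets $S^*_{Y^\circ}$ in a set of diameter $O(\ell)$. Its $\mu$-measure is therefore $\les\ell^n/\beta^\circ$. By \eqref{eq:triv}, typically $|F\cap\Sigma_n^*(X)|\les|F|\ell^n/\beta^\circ$ for all these cubes. Given $e$ and a close pair $(X,Y)$, the cube $Q_Y$ is among them with probability at least $\frac12$. Since $\Prob\le2\Prob_0$, \eqref{eq:light} follows.

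Let $\bar\rho=C\ell^n/\beta^\circ$, and let $F'$ be the set of those $x\in F$ for which $|F\cap\Sigma_n^*(x)|\le\bar\rho|F|$, the slices being formed with $Q_Y$. For large $C$ we have $\Prob[X\notin F']\le\tau/160$. This probability is the expectation of $m_Y^*(\Sigma_{n-1}^*\setminus F')/\pi^*_{n-1}$. Outside an event of probability at most $\frac1{10}$ this ratio is thus at most $\tau/16$. In that case the starred form of \eqref{eq:mass} for $j=n$ survives intersection with $F'$, with $\frac\tau{16}$ in place of $\frac\tau8$. We change the last weight on the starred side to
\[ \omega(z)=\frac{\chi_{F'\cap\Sigma^*_{n-1}}(z)}{|F|\,\bigl(\rho^*_{n-1}\,\bar\rho\,D_n^*(X,z)\bigr)^{1/2}}. \]
The set $F'\cap\Sigma^*_{n-1}$ has measure at most $\rho^*_{n-1}|F|$, and each value of $D_n^*$ is taken on a part of it of measure at most $2\bar\rho|F|$. Splitting at $D_n^*=\rho^*_{n-1}/\bar\rho$ shows that $\|\omega\|_1\le5$. As in \eqref{eq:lower},
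\[ T_n^*(\omega)\gtrsim\frac\ell\delta\,\pi^*_{n-1}\Bigl(\frac{L_n^*}{\rho^*_{n-1}\,\bar\rho}\Bigr)^{\frac12}\gtrsim\frac\ell\delta\,\frac{\pi_{n-1}^*}{\sqrt{\pi_n^*\,\bar\rho}}. \]
The product of the first $n-1$ factors is $\gtrsim(\ell/\delta)^{n-1}/\pi^*_{n-1}$, and $\pi_n^*\les b\les\ell^n/\beta$. The starred form of \eqref{eq:upper} therefore gives
\[ \alpha\les\alpha a\les(\delta/\ell)^n\sqrt{\pi_n^*\,\bar\rho}\les\frac{\delta^n}{\sqrt{\beta\beta^\circ}}. \]
Hence $\alpha\beta\les\eta\delta^n\le\lambda\delta^n$, and \eqref{eq:goal} is proved.\eproof

\section{From incidences to Lorentz bounds}

That an inequality for two sets can upgrade a restricted weak-type bound is an idea of Christ~\cite{C2}. To reach the endpoints $s=p,q$ we also use that $q$ is an integer, as in~\cite{C1}.

\medskip\noindent
\underline{Proof of Theorem~\ref{thm:main}:} Let $E_i\subset V$ and $F_j\subset U$ be any sets with $|E_i|\le2^i$ and $|F_j|\le2^j$, $i,j\in\Z$. Put
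\[ u_i=2^{-i/p}\chi_U\,A\chi_{E_i},\qquad M_{ij}=2^{-j/p}\int_{F_j}u_i. \]
For $i'\le i$ apply Lemma~\ref{lem:main} to $F=\{\min(u_i,u_{i'})>t\}$, with $\alpha=2^{i/p}t$, $\delta=2^{i/q}/t$, and the same expressions in $i'$ for $\alpha^\circ,\delta^\circ$. This gives
\begin{equation}\label{eq:weak}
\|\min(u_i,u_{i'})\|_{q,\infty}\les2^{-\sigma|i-i'|}
\end{equation}
for some $\sigma=\sigma(d)>0$. In particular, $\|u_i\|_{q,\infty}\les1$. Since $q>2$, one has $\|u\|_{L^2(F)}\les|F|^{\frac12-\frac1q}\|u\|_{q,\infty}$. Writing a product as minimum times maximum, we conclude that
\[ \int_{F_j}u_iu_{i'}\les2^{j(1-\frac2q)}\,2^{-\sigma|i-i'|}. \]
Thus for all $c_i\ge0$,
\[ \sum_ic_iM_{ij}\le2^{j(\frac12-\frac1p)}\Bigl\|\sum_ic_iu_i\Bigr\|_{L^2(F_j)}\les\|c\|_{\ell^2}, \]
which means that $\sum_iM_{ij}^2\les1$. By the symmetry between $A$ and $A^*$, also $\sum_jM_{ij}^2\les1$. For $2^j\le|U|$ choose $F_j$ to be a set of measure $2^j$ on which $u_i$ is largest. Then $M_{ij}\ge2^{j/q}u_i^*(2^j)$, where $u_i^*$ is the decreasing rearrangement, and so $\|u_i\|_{q,2}\les1$. In view of $\|u\|_q^q\les\|u\|_{q,2}^2\|u\|_{q,\infty}^{q-2}$, it follows that \eqref{eq:weak} holds in the $L^q$ norm, with a smaller $\sigma$. By H\"older's inequality,
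\[ \int u_{i_1}\cdots u_{i_q}\les2^{-\sigma(\max_k i_k-\min_k i_k)}. \]
Expanding the $q$th power and using $c_{i_1}\cdots c_{i_q}\le\sum_kc_{i_k}^q$, we arrive at
\[ \Bigl\|\sum_ic_iu_i\Bigr\|_q\les\|c\|_{\ell^q}. \]
Now assume that the $E_i$ are disjoint, and likewise the $F_j$. By H\"older's inequality the last bound gives
\begin{equation}\label{eq:matrix}
\sum_{i,j}c_ib_jM_{ij}\les\|c\|_{\ell^s}\|b\|_{\ell^{s'}}
\end{equation}
for $s=q$. By symmetry \eqref{eq:matrix} holds for $s=p$, and by the Riesz--Thorin theorem for $p\le s\le q$.

If $0\le f\in L^{p,s}(V)$, let $E_i=\{f^*(2^i)<f\le f^*(2^{i-1})\}$ and $c_i=2^{i/p}f^*(2^{i-1})$. Then $f\le\sum c_i2^{-i/p}\chi_{E_i}$ a.e.\ and $\|c\|_{\ell^s}\sim\|f\|_{p,s}$. Decomposing $0\le g\in L^{p,s'}(U)$ in the same way, we obtain $\int g\,Af\les\|f\|_{p,s}\|g\|_{p,s'}$ from \eqref{eq:matrix}. The theorem follows by duality.\eproof

\section{A lower bound on the curvature is not enough}

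In the plane, \eqref{eq:T} by itself implies that locally two curves cross at most once, because $\theta$ has the same sign at all of their crossings. One might thus hope to omit \eqref{eq:S} altogether. The following theorem shows that this cannot be done in any higher dimension.

\begin{theorem}\label{thm:ex}
Let $d\ge3$. There is a function $c$ on $\R^n\times\R^n$, smooth away from the origin and in $W^{2,r}_{\rm loc}$ for all $r<\infty$, so that
\[ \Phi(x,y)=x_d-y_d+c(x',y') \]
has these properties. Condition \eqref{eq:T} and its dual hold on bounded sets. The determinant in \eqref{eq:MA} is at least $2^{-n}$ in absolute value for $(x',y')\ne0$. But $A$ does not map $L^{p,1}$ to $L^{q,\infty}$ on any neighborhood of the origin.
\end{theorem}

\noindent We write $c_{uv}$ for the mixed Hessian of $c(u,v)$, and $e_1,e_2$ now denote coordinate vectors. The example is assembled from the following blocks.

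\begin{lemma}\label{lem:block}
Let $n\ge2$. For every large integer $N$ there are $\psi_N\in C_0^\infty(\R^{2n})$ and a bounded set $B_N\subset\R^n$ with $|B_N|\gtrsim N^n$ so that $c=u\cdot v+\psi_N$ satisfies $\|c_{uv}^{-1}\|\le2$ everywhere, and $|c|\les N\log N$ on $B_N\times B_N$.
\end{lemma}

\pf Enumerate the points of $\{10,20,\ldots,10N\}^n$ and move the $i$th one by $iN^{-n}(e_1+e_2)$. In the resulting set $\mathcal A$ the first coordinates are $N^{-n}$-separated, and so are the second coordinates. Let $\rho=N^{-n}/4$. For $i=1,2$ choose $P_i\in C_0^\infty(\R;\R^n)$ with
\[ P_i(t)=a\quad\text{if \ }|t-a_i|\le\rho,\ a\in\mathcal A,\qquad|P_i'|\les N^{n+1}. \]
Let $B_N$ be the union of the unit balls centered at the points of $\mathcal A$. We define a map $G$ that collapses these balls. Fix a smooth function $g$ with $g=0$ on $[0,1]$, $g(t)=e^{-1/(t-1)}$ for small $t-1>0$, $g'>0$ on $(1,\infty)$, and $g(t)=t$ for $t\ge2$. Set
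\[ G(u)=a+g(|u-a|)\,\frac{u-a}{|u-a|}\quad\text{if \ }|u-a|\le2,\ a\in\mathcal A, \]
and $G(u)=u$ elsewhere. The matrix $DG$ is symmetric and positive semidefinite. Near $a$ its eigenvalues are $g'(t)$ and $g(t)/t$, where $t=|u-a|$. With $\Lambda=N^{4n+3}$, let
\begin{align*}
c_0&=u\cdot v,\\
c_1&=c_0+\Lambda\,G(u)\cdot G(v),\\
c_2&=c_1-(\Lambda+1)\,P_1(G_1(u))\cdot P_2(G_2(v)).
\end{align*}
If $u,v$ lie in the unit balls around $a,b\in\mathcal A$, then $c_2=u\cdot v-a\cdot b=O(N)$.

Every function on the segments $[c_0,c_1]$ and $[c_1,c_2]$ has a mixed Hessian of the form
\begin{equation}\label{eq:hess}
I+\Lambda'\,DG(u)\,(I-\zeta\,e_1e_2^T)\,DG(v),\qquad 0\le\Lambda'\le\Lambda,\quad|\zeta|\les N^{2n+2}.
\end{equation}
We claim that its inverse has norm $\les\log N$. If $\zeta\ne0$, then $\Lambda'=\Lambda$, and both $G(u)$ and $G(v)$ are at distance at least $\rho$ from $\mathcal A$. Since $g'\gtrsim g$ on $[1,2]$, the eigenvalues of $DG(u)$ and $DG(v)$ are then $\gtrsim\rho$. The middle factor has inverse $I+\zeta e_1e_2^T$. So all singular values of the second term in \eqref{eq:hess} are $\gtrsim\Lambda\rho^2N^{-2n-2}\sim N$, and the claim holds.

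If $\zeta=0$, write $S=DG(u)$ and $S'=DG(v)$. The claim is clear when $\Lambda\|S\|\|S'\|\le\frac12$. Otherwise $\|S\|\gtrsim\Lambda^{-1}$. By the form of $g$ near $t=1$, the matrix $S$ is then positive definite with condition number $\les(\log\Lambda)^2$. The claim follows from
\[ I+\Lambda'SS'=S^{\frac12}\bigl(I+\Lambda'S^{\frac12}S'S^{\frac12}\bigr)S^{-\frac12}, \]
since the matrix in parentheses is at least $I$.

Let $H=C\log N$ with $C$ large. Along the polygonal path with vertices $Hc_2,Hc_1,Hc_0,c_0$ the inverse of the mixed Hessian has norm at most one. Parametrize this path smoothly as $c^t$, $t\in\R$, pausing at the vertices, so that $c^t=Hc_2$ for $t\le0$ and $c^t=c_0$ for $t\ge1$. With $z=(u,v)$, define
\[ c(z)=c^{t(z)}(z),\qquad t(z)=\eps\log(|z|/N^2). \]
Each $c_i$ is $O_N(|z|^2)$ and has gradient $O_N(|z|)$ for $|z|\ge N^2$. The derivatives that fall on $t(z)$ therefore contribute $O_N(\eps)$ to $c_{uv}$, and $\|c_{uv}^{-1}\|\le2$ if $\eps$ is small. Finally, $c=u\cdot v$ for large $z$, and $c=Hc_2$ on $B_N\times B_N$.\eproof

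\noindent\underline{Proof of Theorem~\ref{thm:ex}:} Let $a_N=2^{-N}e_1$, $z_N=(a_N,a_N)$, and
\[ c(z)=u\cdot v+\sum_{N\ge N_0}r_N^2\,\psi_N\Bigl(\frac{z-z_N}{r_N}\Bigr),\qquad\wt B_N=a_N+r_NB_N. \]
Take $r_N$ so small that the $N$th term has $W^{2,N}$ norm at most $2^{-N}$, and that its support and $\wt B_N\times\wt B_N$ lie in the ball of radius $2^{-N-2}$ around $z_N$. These balls are disjoint. The series converges in every $W^{2,r}$, $r<\infty$, and hence in $C^1$. Away from the origin $c$ is smooth and $\|c_{uv}^{-1}\|\le2$. The determinant in \eqref{eq:MA} is $\pm\det c_{uv}$, so it obeys the stated bound.

For a partial sum and fixed $u$, the map $v\mapsto\partial_uc(u,v)$ is a local diffeomorphism of $\R^n$ that equals the identity outside a compact set. It is thus a diffeomorphism, and its inverse has Lipschitz constant at most $2$. In the limit,
\[ |\partial_uc(u,v)-\partial_uc(u,\wt v)|\ge\tfrac12|v-\wt v|. \]
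Since $\nu=\partial_uc$ and the $S_x$ are locally uniformly Lipschitz graphs, this is \eqref{eq:T}. The dual condition follows in the same way.

On $\wt B_N\times\wt B_N$ one has $|c-a_N\cdot(u+v)+|a_N|^2|\le\delta$, where $\delta=Cr_N^2N\log N$. Let
\begin{align*}
F&=\{x\:|\:x'\in\wt B_N,\ |x_d+a_N\cdot x'-|a_N|^2|\le\delta\},\\
E&=\{y\:|\:y'\in\wt B_N,\ |y_d-a_N\cdot y'|\le2\delta\}.
\end{align*}
These sets shrink to the origin, both have measure $\sim\delta|\wt B_N|$, and $A\chi_E\ge|\wt B_N|$ on $F$. A restricted weak-type bound would give $|\wt B_N|^{d+1}|F|\les|E|^d$, that is, $|\wt B_N|^2\les\delta^n$. This means $N^{2n}\les(N\log N)^n$, which fails for large $N$.\eproof

\noindent We do not know whether \eqref{eq:S} can be omitted if $\partial^2_{xy}\Phi$ is bounded, or if the $S_x$ are the translates of one convex hypersurface.

\end{document}
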